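\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the necessary condition of schurity\\ for finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is said to be Schur if each Schur ring over it comes from a
permutation group. Evdokimov, Kov\'acs and Ponomarenko proved that an abelian
Schur group which is neither cyclic nor elementary abelian lies in one of nine
families. Their proof rests on a schurity criterion for generalized wreath
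products and on a computer enumeration of small Schur rings. We give a short
proof that needs only the definitions. It consists of three explicit
constructions of Schur rings, each of which is shown to be non-schurian by
following an automorphism at a few points.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $\Gamma\le\sym(G)$ contain the right
translations of $G$. Schur~\cite{Sch} observed that the orbits of the stabilizer
of the identity in $\Gamma$ span a subring of the group ring $\mZ G$. Subrings
spanned by partitions with the same formal properties are known as {\it Schur
rings}, or {\it S-rings} (see Section~\ref{sec:rings}), and those that do come
from a group $\Gamma$ are said to be {\it schurian}. The first non-schurian
S-rings were found by Wielandt~\cite{Wie}, over $\mZ_p\times\mZ_p$ for primes
$p\ge5$. This led P\"oschel~\cite{Poe} to the following notion.

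\begin{definition}
A Schur group is a finite group that admits no non-schurian S-ring.
\end{definition}

P\"oschel showed that for $p\ge5$ the Schur $p$-groups are exactly the cyclic
ones. Cyclic non-Schur groups were discovered by Evdokimov and
Ponomarenko~\cite{EP01}. Together with Kov\'acs they later determined the cyclic
Schur groups~\cite{EKP1}, and obtained the following restrictions in the
non-cyclic case \cite[Theorems~1.2 and~1.3]{EKP2}.

\begin{theorem}\label{thm:elem}
If a non-cyclic elementary abelian group is Schur, then its order is $4$, $8$,
$9$, $16$, $27$ or $32$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $G$ be an abelian Schur group. If $G$ is not cyclic and not elementary
abelian, then up to isomorphism it occurs in the list
\begin{enumerate}
\item[\rm(1)] $\mZ_2\times\mZ_{2^k}$, \ $\mZ_{2p}\times\mZ_{2^k}$, \
$E_4\times\mZ_{p^k}$, \ $E_4\times\mZ_{pq}$, \ $E_{16}\times\mZ_p$,
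\item[\rm(2)] $\mZ_3\times\mZ_{3^k}$, \ $\mZ_6\times\mZ_{3^k}$, \
$E_9\times\mZ_q$, \ $E_9\times\mZ_{2q}$,
\end{enumerate}
in which $k\ge1$, $p$ is an odd prime, and $q$ is a prime different from $p$.
\end{theorem}

Theorem~\ref{thm:main} is the main result of \cite{EKP2}. It is also the starting
point of the recent classification of abelian Schur groups by
Ryabov~\cite{Ry1,Ry2}, according to which the only non-Schur groups in the list
are $\mZ_{2p}\times\mZ_{2^k}$ with $k\ge3$ and $E_{16}\times\mZ_p$ with $p\ge5$.

The proof in \cite{EKP2} has three ingredients. The first is P\"oschel's theorem.
The second is a sufficient condition for a direct product to be non-Schur. It is
obtained by gluing four normal S-rings with three generalized wreath products and
applying the schurity criterion of \cite[Corollary~5.7]{EP12}. The third is the
computer enumeration of Pech and Reichard~\cite{PR}, which excludes
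$\mZ_4\times\mZ_4$, $\mZ_4\times E_4$ and $E_4\times E_9$.

The purpose of this paper is to prove Theorems~\ref{thm:elem} and~\ref{thm:main}
with no results from S-ring theory and no computer. In Section~\ref{sec:prod} we
reprove the condition on direct products. The idea of linking four signs in three
pairs, and leaving the fourth pair free, is taken from \cite{EP01,EKP1,EKP2}.
There the free pair is placed in a subgroup; we place it in a quotient. The S-ring
then becomes the solution set of two equations between ring homomorphisms, so that
nothing has to be glued, and non-schurity is seen at the four corners of a
rectangle. In Section~\ref{sec:two} we exclude $\mZ_4\times E_4$ and all the groups
$\mZ_n\times\mZ_n$ with $n\ge4$. The latter statement replaces both P\"oschel's
theorem and two of the three computer checks. It also says that the second
invariant factor of a non-cyclic abelian Schur group is $2$ or $3$, which leaves
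little to do in Section~\ref{sec:proofs}.

We are concerned with necessary conditions only. The positive results of
\cite{EKP2}, namely the converse of Theorem~\ref{thm:elem} (a computer result) and
the schurity of $E_4\times\mZ_p$, are neither used nor reproved.

\medskip
{\bf Notation.} From now on all groups denoted by Latin letters are finite and
abelian, and are written multiplicatively.

We write $\mZ_n$ for a cyclic group and $E_n$ for an elementary abelian group of
order $n$.

For $X\subset G$, the sum of the elements of $X$ in $\mZ G$ is denoted by $\ul X$.

Homomorphisms of groups are extended to group rings by linearity.

\section{S-rings and their automorphisms}\label{sec:rings}

The material of this section is standard; the proofs are included for
completeness. Consider a partition of $G$ that has $\{1\}$ as a class and whose
classes are permuted by the inversion. If the module $\A$ spanned by the sums
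$\ul X$ over the classes $X$ is a subring of $\mZ G$, then $\A$ is an {\it S-ring}
over $G$, and the classes are its {\it basic sets}. We write $x\sim y$ when $x$ and
$y$ lie in the same basic set. An {\it $\A$-group} is a subgroup of $G$ that is a
union of basic sets. The S-ring $\A$ is {\it schurian} if its basic sets are the
orbits of the stabilizer $\Gamma_1$ of the identity in some group
$\Gamma\le\sym(G)$ containing the translations.

\begin{lemma}[P\"oschel]\label{lem:sub}
Subgroups of a Schur group are Schur.
\end{lemma}

\begin{proof}
Let $\B$ be an S-ring over a proper subgroup $H$ of a Schur group $G$. Then
$\B+\mZ\ul G$ is an S-ring over $G$ whose basic sets are $G\setminus H$ and those
of $\B$. Let $\Gamma$ be a group that it comes from. The setwise stabilizer of $H$
in $\Gamma$ contains $\Gamma_1$ and the translations by $H$. Its action on $H$
shows that $\B$ is schurian.
\end{proof}

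Denote by $\aut(\A)_1$ the group of permutations $f$ of $G$ such that $f(1)=1$ and
\begin{equation}\label{eq:aut}
f(x)f(y)^{-1}\sim xy^{-1}\qquad\text{for all }x,y\in G.
\end{equation}
Taking $y=1$ we see that $f(x)\sim x$.

\begin{lemma}\label{lem:aut}
Let $\A$ be an S-ring over $G$.
\begin{enumerate}
\item[\rm(1)] If $\A$ is schurian and $u\sim v$, then $f(u)=v$ for some
$f\in\aut(\A)_1$.
\item[\rm(2)] If $G=G_1\times G_2$ for $\A$-groups $G_1$ and $G_2$, then every
$f\in\aut(\A)_1$ has the form $f(x_1,x_2)=(f_1(x_1),f_2(x_2))$ with $f_i(1)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\A$ come from $\Gamma$, and choose $f\in\Gamma_1$ with $f(u)=v$. The
permutation $g\mapsto f(gy)f(y)^{-1}$ belongs to $\Gamma_1$ and takes $xy^{-1}$ to
$f(x)f(y)^{-1}$. This gives \eqref{eq:aut}.

(2) By \eqref{eq:aut}, $xy^{-1}\in G_2$ implies $f(x)f(y)^{-1}\in G_2$. So the
first coordinate of $f(x)$ depends only on that of $x$, and likewise for the
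second coordinate.
\end{proof}

\section{Non-schurity of direct products}\label{sec:prod}

Let us call a positive integer {\it small} if it divides $2q$ for some prime $q$,
and {\it large} otherwise. In this section we prove the following statement, which
is \cite[Theorem~4.1]{EKP2}.

\begin{theorem}\label{thm:prod}
If $|G_1|$ and $|G_2|$ are large, then the group $G_1\times G_2$ is not Schur.
\end{theorem}

By a {\it frame} of a group $H$ we mean an automorphism $\sigma$ of $H$ together
with $\sigma$-invariant subgroups $A\le B$ such that $\sigma$ induces the identity
on $B/A$ and an automorphism of order exactly $2$ on each of $B$ and $H/A$. (The
subgroups $A$ and $B$ play the same role as in \cite{EKP2}.)

\begin{lemma}\label{lem:frame}
A group of large order has a subgroup with a frame.
\end{lemma}

\begin{proof}
A large number is divisible by $pq$, $4q$ or $8$, where $p$ and $q$ are odd primes,
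possibly equal. Take a subgroup $H$ of such an order.

If $|H|=pq$, let $\sigma$ be the inversion and let $A=B$ have order $p$.

If $|H|=4q$, let $A=B$ have order $q$, and let $\sigma$ act as the inversion on
$A$ and as any automorphism of order $2$ on the Sylow $2$-subgroup.

If $|H|=8$, then $H$ is defined by commuting generators $a,b,c$ and relations
$c^2=1$ and $(a^2,b^2)=(b,c)$, $(c,1)$ or $(1,1)$, according as $H$ is $\mZ_8$,
$\mZ_4\times\mZ_2$ or $E_8$. In each case $\sigma\colon(a,b,c)\mapsto(ab,bc,c)$
is an automorphism. Put $A=\langle c\rangle$ and $B=\langle b,c\rangle$. Then
$\sigma$ acts on $B$ as the transposition of $b$ and $bc$, on $H/A$ as the
transposition of $aA$ and $abA$, and trivially on $B/A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
By Lemmas~\ref{lem:sub} and~\ref{lem:frame} we may assume that $G_i$ has a frame
$(\sigma_i,A_i,B_i)$, $i=1,2$. Partition $G_i$ into {\it cells}: the singletons
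inside $B_i$ and the $A_i$-cosets outside $B_i$. The cells span the module
$$
R_i=\mZ B_i+\ul{A_i}\,\mZ G_i,
$$
which is a ring, being the sum of a subring and an ideal. The automorphism
$\sigma_i$ permutes the cells. We denote the image of a cell $C$ by $C'$; by the
definition of a frame, $C''=C$.

Put $G=G_1\times G_2$ and $A=A_1\times A_2$, and let $\pi\colon G\to G/A$ be the
quotient map. With $\sigma=\sigma_1\times\sigma_2$ and $\tau=\sigma_1\times1$, set
\begin{equation}\label{eq:ring}
\A=\{\xi\in R_1\otimes R_2:\ \xi^\sigma=\xi,\ \ \pi(\xi^\tau)=\pi(\xi)\}.
\end{equation}
Since $\sigma$, $\tau$ and $\pi$ are ring homomorphisms, $\A$ is a subring of
$\mZ G$.

Let us find its basis. An element $\xi\in R_1\otimes R_2$ has a constant
coefficient $\xi(C_1,C_2)$ on each product $C_1\times C_2$ of cells. The first
equation in \eqref{eq:ring} says that $\xi(C_1,C_2)=\xi(C_1',C_2')$; suppose that
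it holds. The second says that, for every $A$-coset $D=D_1\times D_2$, the
coefficients of $\xi$ have the same sum over $D$ as over $D^\tau$. As $\sigma_i$ is
trivial on $B_i/A_i$, this is automatic if $D_1\subset B_1$, for then $D^\tau=D$,
and also if $D_2\subset B_2$, for then $D^\tau=D^\sigma$. In the remaining case
$D_1$ and $D_2$ are cells, and the condition reads $\xi(D_1,D_2)=\xi(D_1',D_2)$.
Thus $\A$ is spanned by the partition of $G$ into the sets
\begin{align}
&(C_1\times C_2)\cup(C_1'\times C_2'),
   &&\text{where $C_1\subset B_1$ or $C_2\subset B_2$},\label{eq:linked}\\
&(C_1\cup C_1')\times(C_2\cup C_2'),
   &&\text{where $C_1\not\subset B_1$ and $C_2\not\subset B_2$}.\label{eq:free}
\end{align}
One of them is $\{1\}$, and the inversion permutes them. So $\A$ is an S-ring, and
by \eqref{eq:linked} both $G_1$ and $G_2$ are $\A$-groups.

Choose $b_i\in B_i$ and $g_i\in G_i$ so that $\sigma_i$ moves the element $b_i$ and
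the coset $g_iA_i$. Then $g_i\notin B_i$, and $\sigma_i$ moves the cells of both
$b_i$ and $g_i$. By \eqref{eq:free} we have
$(g_1,g_2)\sim(g_1,g_2^{\sigma_2})$. If $\A$ is schurian, then
Lemma~\ref{lem:aut} gives $f=(f_1,f_2)\in\aut(\A)_1$ with
$$
f_1(g_1)=g_1\quad\text{and}\quad f_2(g_2)=g_2^{\sigma_2}.
$$
Say that $x\in G_i$ {\it stays} if $f_i(x)$ lies in the cell of $x$. Then $g_1$
stays and $g_2$ does not. On the other hand, each of the points
$$
(g_1,b_2),\qquad(b_1,b_2),\qquad(b_1,g_2)
$$
lies in a basic set \eqref{eq:linked} with $C_1'\ne C_1$ and $C_2'\ne C_2$. Since
$f$ preserves this set, one coordinate of the point stays if and only if the other
does. Hence $b_2$ stays, then $b_1$ stays, and then $g_2$ stays. This
contradiction shows that $\A$ is not schurian.
\end{proof}

\section{Two further constructions}\label{sec:two}

The first construction is the S-ring of a Latin square. It is of the same kind as
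Wielandt's example (see \cite{Wie,HHP}), and the argument is the classical
computation of the autotopisms of a group table. The point for us is that $n$
need not be prime.

\begin{proposition}\label{prop:square}
For $n\ge4$ the group $\mZ_n\times\mZ_n$ is not Schur.
\end{proposition}

\begin{proof}
Let $G=H\times H$, where $H=\langle h\rangle$ has order $n$. Denote by $H_1$ and
$H_2$ the two factors and by $H_3$ the diagonal. We have
$\ul{H_i}^2=n\ul{H_i}$ and $\ul{H_i}\,\ul{H_j}=\ul G$ for $i\ne j$. So $\{1\}$, the
three sets $H_i\setminus\{1\}$ and the rest of $G$ are the basic sets of an S-ring
$\A$. Since $n\ge4$, the last set contains $(h,h^2)$ and $(h,h^3)$.

Let $f=(f_1,f_2)\in\aut(\A)_1$, as in Lemma~\ref{lem:aut}(2). The points $(xy,y)$
and $(x,1)$ lie in one $H_3$-coset, and by \eqref{eq:aut} so do their images. This
means that
$$
f_1(xy)=f_1(x)f_2(y),\qquad x,y\in H.
$$
Taking $x=1$ we get $f_1=f_2$, and then $f_2(h^2)=f_1(h)^2$. Thus $f$ cannot take
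$(h,h^2)$ to $(h,h^3)$, and $\A$ is not schurian by Lemma~\ref{lem:aut}(1).
\end{proof}

The second construction refines the distance partition of the $4$-dimensional
cube. The resulting S-ring is of course covered by the enumerations
\cite{PR,Ziv}, but it is easily handled without them.

\begin{proposition}\label{prop:16}
The group $\mZ_4\times E_4$ is not Schur.
\end{proposition}

\begin{proof}
Let $G=\langle a\rangle\times\langle b\rangle\times\langle c\rangle$, where $a,b,c$
have orders $4,2,2$. Put
$$
X=\{a,a^{-1},b,c\},\qquad z=a^2bc,\qquad Z=\{1,z\},
$$
and let $U$ be the subgroup of index $2$ formed by the elements $a^ib^jc^k$ with
$i+j+k$ even. Then $G\setminus U$ is the disjoint union of $X$ and $zX$, and
$$
\ul X^2=4+2\,\ul{U\setminus Z},\qquad
\ul X\cdot\ul{uZ}=\ul{G\setminus U}\quad(u\in U).
$$
Therefore $\{1\}$, $\{z\}$, the three $Z$-cosets in $U\setminus Z$, $X$ and $zX$
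are the basic sets of an S-ring $\A$. One of these cosets is $Y=\{ab,a^{-1}c\}$.

Suppose that $\A$ is schurian. As $b\sim a$, there is $f\in\aut(\A)_1$ with
$f(b)=a$. Applying \eqref{eq:aut} to the pairs $(a,b)$ and $(ab,b)$, we obtain
$$
f(a)\in X\cap Ya=\{c\}\quad\text{and}\quad f(ab)\in Y\cap Xa=\{ab\}.
$$
Now \eqref{eq:aut} fails for the pair $(ab,a)$, because $(ab)a^{-1}=b\in X$,
whereas $f(ab)f(a)^{-1}=abc\notin X$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:elem} and~\ref{thm:main}}\label{sec:proofs}

Let $G$ be a non-cyclic abelian Schur group, and let $\ell>1$ be the second term
in the non-increasing sequence of its invariant factors. Then $G$ contains
$\mZ_\ell\times\mZ_\ell$, so $\ell\in\{2,3\}$ by Lemma~\ref{lem:sub} and
Proposition~\ref{prop:square}. The subsequent invariant factors divide $\ell$,
whence
$$
G=E_{\ell^s}\times\mZ_{\ell^k}\times\mZ_m,\qquad s,k\ge1,\quad\ell\nmid m.
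$$
We shall repeatedly use Theorem~\ref{thm:prod} in the following form: a direct
factor of $G$ of large order has small index.

\medskip\noindent{\bf Case 1:} $\ell=3$. If $k\ge2$, then $3^k$ is large. So $3^sm$
is small, that is, equal to $3$ or $6$, and $G$ is $\mZ_3\times\mZ_{3^k}$ or
$\mZ_6\times\mZ_{3^k}$. If $k=1$, then $E_9$ is a direct factor, and $3^{s-1}m$ is
small. Hence $s\le2$, and $G$ is $E_9$, $E_9\times\mZ_q$ or $E_9\times\mZ_{2q}$ for
a prime $q$.

\medskip\noindent{\bf Case 2:} $\ell=2$ and $m$ is composite. Being odd, $m$ is
large. So $2^{s+k}$ is small, and $G=E_4\times\mZ_m$. If $m$ is a prime power, then
$G=E_4\times\mZ_{p^j}$ is in the list. Otherwise $m=m_1m_2$ with coprime
$m_1,m_2>1$. The direct factors $E_4\times\mZ_{m_i}$ have large orders, so $m_1$
and $m_2$ are small, and hence prime. Thus $G=E_4\times\mZ_{pq}$.

\medskip\noindent{\bf Case 3:} $\ell=2$ and $m$ is $1$ or an odd prime $p$. If
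$s=1$, then $G$ is $\mZ_2\times\mZ_{2^k}$ or $\mZ_{2p}\times\mZ_{2^k}$. If $s\ge2$,
then $k=1$ by Lemma~\ref{lem:sub} and Proposition~\ref{prop:16}. So $E_8$ is a
direct factor, and $2^{s-2}m$ is small. For $m=1$ this leaves $E_8$, $E_{16}$ and
$E_{32}$. For $m=p$ it leaves $E_{16}\times\mZ_p$ and $E_8\times\mZ_p$, and the
latter is $E_4\times\mZ_{pq}$ with $q=2$.

\medskip
The elementary abelian groups met in these cases are $E_9$ and $E_{27}$ in Case~1,
and $E_4$, $E_8$, $E_{16}$ and $E_{32}$ in Case~3. All the other groups occur in
the list of Theorem~\ref{thm:main}. This proves both theorems.\qed

\begin{thebibliography}{99}

\bibitem{EKP1}
S.~Evdokimov, I.~Kov\'acs, I.~Ponomarenko,
{\it Characterization of cyclic Schur groups},
Algebra i Analiz {\bf 25} (2013), 61--85; arXiv:1111.5216.

\bibitem{EKP2}
S.~Evdokimov, I.~Kov\'acs, I.~Ponomarenko,
{\it On schurity of finite abelian groups},
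Comm. Algebra {\bf 44} (2016), 101--117; arXiv:1309.0989.

\bibitem{EP01}
S.~Evdokimov, I.~Ponomarenko,
{\it On a family of Schur rings over a finite cyclic group},
Algebra i Analiz {\bf 13} (2001), no.~3, 139--154.

\bibitem{EP12}
S.~Evdokimov, I.~Ponomarenko,
{\it Schurity of S-rings over a cyclic group and generalized wreath product of
permutation groups}, Algebra i Analiz {\bf 24} (2012), no.~3, 84--127.

\bibitem{HHP}
A.~Hanaki, T.~Hirai, I.~Ponomarenko,
{\it On a huge family of non-schurian Schur rings},
Electron. J. Combin. {\bf 29} (2022), no.~2, \#P2.14.

\bibitem{PR}
C.~Pech, S.~Reichard, {\it Enumerating set orbits},
in: Algorithmic Algebraic Combinatorics and Gr\"obner Bases, Springer, 2009,
137--150.

\bibitem{Poe}
R.~P\"oschel,
{\it Untersuchungen von S-Ringen, insbesondere im Gruppenring von $p$-Gruppen},
Math. Nachr. {\bf 60} (1974), 1--27.

\bibitem{Ry1}
G.~Ryabov, {\it Classification of abelian Schur groups I},
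arXiv:2602.14215 (2026).

\bibitem{Ry2}
G.~Ryabov, {\it Classification of abelian Schur groups II},
arXiv:2605.18356 (2026).

\bibitem{Sch}
I.~Schur, {\it Zur Theorie der einfach transitiven Permutationsgruppen},
S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1933), 598--623.

\bibitem{Wie}
H.~Wielandt, {\it Finite permutation groups}, Academic Press, New York, 1964.

\bibitem{Ziv}
M.~Ziv-Av, {\it Enumeration of Schur rings over small groups},
in: CASC 2014, Lecture Notes in Comput. Sci. {\bf 8660} (2014), 491--500.

\end{thebibliography}

\end{document}
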